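\documentclass[10pt,oneside]{amsart}
\usepackage[T1]{fontenc}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{theo}{Theorem}[section]
\newtheorem{prop}[theo]{Proposition}
\newtheorem{lem}[theo]{Lemma}
\newtheorem{defi}[theo]{Definition}
\newtheorem*{thmA}{Theorem~A}
\newtheorem*{thmB}{Theorem~B}
\newtheorem*{thmC}{Theorem~C}
\theoremstyle{definition}
\newtheorem{example}{Example}
\newtheorem{obs}[theo]{Remark}
\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\A}{\mathcal A}
\newcommand{\G}{\mathcal G}
\newcommand{\F}{\mathcal F}
\newcommand{\id}{\mathrm{id}}
\newcommand{\re}{\operatorname{Re}}
\newcommand{\im}{\operatorname{Im}}

\begin{document}

\title{O-minimality of the Fatou coordinates of Dulac maps}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $f$ be a parabolic first return map of a hyperbolic polycycle of a planar analytic vector field. Its Fatou coordinate embeds $f$ in a flow and defines the continuous time length of the $\varepsilon$-neighborhoods of its orbits. We prove that the Fatou coordinates of all such maps, resonant saddles included, are definable in a single o-minimal expansion of $\R_{\mathrm{an},\exp}$. So are the flows and the continuous time lengths.

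As a consequence, a definable relation between finitely many orbits holds either finitely often or from some time on. Moreover, the number of isolated fixed points of $f_1^{n_1}\circ\cdots\circ f_k^{n_k}$ is bounded independently of the exponents.
\end{abstract}
\maketitle

\section{Introduction}

The question behind this paper can be put informally: \emph{how tame is an orbit of a Dulac map?} Let $f$ be the first return map of a hyperbolic polycycle of a planar analytic vector field. Suppose that $f$ is \emph{parabolic}, that is, tangent to the identity and different from it. Given three orbits $(x_n)$, $(y_n)$, $(z_n)$ of such maps, can $x_n+y_n-z_n$ change sign infinitely often? Finiteness theorems for limit cycles do not answer this. They concern a bounded number of saddle passages, while here the number of passages tends to infinity.

Orbits have been studied through the length $A_f(x_0,\varepsilon)$ of their $\varepsilon$-neighborhoods. For germs analytic at the origin, fractal data of one orbit give the multiplicity \cite{EZZ}, the formal class \cite{Res1} and the analytic class \cite{KMRR}. However, $A_f$ has no complete power-logarithm expansion \cite{Res2}. Marde\v si\'c, Resman, Rolin and \v Zupanovi\'c \cite{MRRZ} traced this failure to an integer part, and removed it by using fractional iterates $f^t$. Their \emph{continuous time length} $A_f^c$ is expressed through the Fatou coordinate constructed in \cite{Fatou}, whose complex extensions carry the analytic moduli of $f$ \cite{MR}. It has a complete expansion, which is in general transfinite and requires a choice of sums at limit ordinals. These results treat one germ at a time. They do not control an expression in which the expansions of several germs cancel.

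We show that these continuous time objects are definable in an \emph{o-minimal} structure: an expansion of the real field whose definable subsets of $\R$ are finite unions of points and intervals \cite{vdD}. For a germ analytic at the origin, this follows from \'Ecalle's summability theorem \cite{Ec} and the work of van den Dries and Speissegger \cite{DS}. Kaiser, Rolin and Speissegger \cite{KRS} proved o-minimality for the transition maps of non-resonant saddles. Rolin, Servi and Speissegger \cite{RSS} extended \cite{DS} to generalized power series. Neither paper covers the iteration of Dulac maps. Note also that resonances cannot be avoided here, since the saddle of a parabolic loop is always resonant.

We prove three main results.
\smallskip

\textbf{1. Theorem A.} The Fatou coordinates of all parabolic return maps are definable in one o-minimal structure. Thus $f^t(x)$ is a tame function of $(t,x)$ jointly. Tameness also singles out the Fatou coordinate of \cite{Fatou} among all solutions of the Abel equation, with no reference to expansions.
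\smallskip

\textbf{2. Theorem B.} The continuous time lengths are definable, and $A_f^c$ is the unique tame function interpolating the corners of the graph of $A_f$.
\smallskip

\textbf{3. Theorem C.} Orbits satisfy a theorem of Skolem--Mahler--Lech type, which answers the opening question negatively. Words in parabolic return maps have a bounded number of isolated fixed points, whatever their exponents.
\medskip

The proof treats the logarithm as an independent variable $w$. We show that the infinitesimal generator of $f$ is the restriction to a diagonal of a function of two variables which is quasianalytic for each fixed $w$. For a resonant saddle, such a function is obtained by following the transition map with a fractional iterate of its holonomy. It is complex-valued and has Stokes jumps. The central step is to construct the generator in the presence of these jumps.

Several tools are borrowed. Cochains go back to Ilyashenko \cite{Il}. Discrete averaging is due to Gelfreich and Vieiro \cite{GV}, after Neishtadt \cite{Ne}. Our order reduction follows \cite{BM,RSW}, and the passage from finiteness to o-minimality is that of Lion \cite{Lion} and Wilkie \cite{Wi}. The recent preprint \cite{OAI} on uniform bounds for limit cycles combines expansions on nested complex domains with a counting argument. Section~\ref{sec:omin} has these two ingredients in a simpler setting, but uses no result of \cite{OAI}.
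\medskip

\paragraph{\textbf{Organization of the paper}}
Section~\ref{sec:main} states Theorems A, B and C. Section~\ref{sec:split} introduces split germs, and Section~\ref{sec:ex} shows that return maps are of this kind. In Section~\ref{sec:gen} we prove that their generators are split as well, and in Section~\ref{sec:omin} that split germs generate an o-minimal structure. The theorems are deduced in Sections~\ref{sec:A} and~\ref{sec:BC}. Technical proofs are collected in the Appendix.

\section{Fatou coordinates, continuous time length and main results}\label{sec:main}

\subsection{Dulac germs and Fatou coordinates}
A germ $f$ at $0^+$ is written in the logarithmic chart $\zeta=-\log x$ as $\tilde f(\zeta)=-\log f(e^{-\zeta})$. Put
\[
\Omega_C=\{\zeta\in\C:\ \re\zeta>C|\zeta|^{1/2}\},\qquad C>0.
\]

\begin{defi}\label{def:dulac}
We call $f$ a \emph{Dulac germ} if $\tilde f(\zeta)=r\zeta+b+g(\zeta)$, where $r>0$, $b\in\R$, and $g$ is holomorphic on some $\Omega_C$, real on the real axis, and has an expansion of the following kind. There are polynomials $P_i$ and exponents $0<\alpha_1<\alpha_2<\cdots$, finitely many or tending to $+\infty$, such that for every $N$ there is $M$ with
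\[
g(\zeta)=\sum_{\alpha_i<N}P_i(\zeta)e^{-\alpha_i\zeta}+O\big(|\zeta|^Me^{-N\re\zeta}\big)\quad\text{on }\Omega_C .
\]
\end{defi}

By a \emph{return map} we mean the first return map of a hyperbolic polycycle of a planar analytic vector field, in an analytic coordinate on a transversal. Return maps are Dulac germs \cite{Il,IY}. A \emph{Fatou coordinate} of $f$ is a strictly monotone function $\Psi$ on some interval $(0,d)$ with $\Psi\circ f=\Psi+1$. It defines the flow $f^t=\Psi^{-1}(\Psi+t)$, which we regard as a family of partial maps of $(0,d)$. Definability always allows real parameters.

\begin{thmA}
There are a group $\G$ of germs of increasing analytic diffeomorphisms at $0^+$ and an o-minimal expansion $\mathcal R$ of $\R_{\mathrm{an},\exp}$ with the following properties.

$(i)$ The group $\G$ contains all return maps, and its elements are definable in $\mathcal R$.

$(ii)$ Every parabolic $f\in\G$ has an analytic Fatou coordinate $\Psi$ definable in $\mathcal R$. The flow $(t,x)\mapsto f^t(x)$ is definable, and every $f^t$ belongs to $\G$.

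$(iii)$ Up to an additive constant, $\Psi$ is the only Fatou coordinate of $f$ which is definable in some o-minimal expansion of the real field. For a return map, it is the Fatou coordinate of \cite{Fatou}.
\end{thmA}

The main assertion is $(ii)$. From now on, $\Psi$ and $f^t$ refer to this Fatou coordinate, and $d$ is small and fixed.

\subsection{Theorem B}
Let $f\in\G$ be parabolic and attracting, and put $x_n=f^n(x_0)$. For small $\varepsilon>0$, define $y_\varepsilon$ by $y_\varepsilon-f(y_\varepsilon)=2\varepsilon$, and let $\tau_\varepsilon=\Psi(y_\varepsilon)-\Psi(x_0)$. Following \cite[Section~2]{MRRZ}, the two lengths are
\begin{equation}\label{eq:lengths}
A_f(x_0,\varepsilon)=x_{\lceil\tau_\varepsilon\rceil}+2\varepsilon\big(\lceil\tau_\varepsilon\rceil+1\big),\qquad
A_f^c(x_0,\varepsilon)=y_\varepsilon+2\varepsilon(\tau_\varepsilon+1).
\end{equation}

\begin{thmB}
$(i)$ The function $A_f^c$ is definable in $\mathcal R$. The germs at $\varepsilon=0$ of the lengths $A^c_f(x_0,\cdot)$, for all $f$ and $x_0$, lie in one Hardy field.

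$(ii)$ With $\theta=\lceil\tau_\varepsilon\rceil-\tau_\varepsilon$, we have $A_f=A_f^c+f^\theta(y_\varepsilon)-y_\varepsilon+2\varepsilon\theta$. Thus $A_f$ is a definable function of $(x_0,\varepsilon,\theta)$.

$(iii)$ The germ $A_f(x_0,\cdot)$ is definable in no o-minimal structure. The germ $A_f^c(x_0,\cdot)$ is the only one which is definable in an o-minimal expansion of $\mathcal R$ and agrees with $A_f(x_0,\cdot)$ at the points $\varepsilon_n=(x_n-x_{n+1})/2$.
\end{thmB}

\subs{}%
\subsection{Theorem C}

\begin{thmC}
Let $f_1,\dots,f_k\in\G$ be parabolic.

$(i)$ Suppose the $f_j$ are attracting, and let $Z\subset\R^{k+1}$ be definable in $\mathcal R$. There is $M$ such that, for all $a_1,\dots,a_k\in(0,d)$, the set
\[
\big\{n\in\mathbb N:\ \big(n,f_1^n(a_1),\dots,f_k^n(a_k)\big)\in Z\big\}
\]
is a union of at most $M$ intervals of integers. In particular, it is finite or cofinite.

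$(ii)$ There is $M$ such that $f_1^{t_1}\circ\cdots\circ f_k^{t_k}$ has at most $M$ isolated fixed points in $(0,d)$, for all real $t_1,\dots,t_k$.

$(iii)$ Suppose that $f_1,f_2$ are attracting and $\Psi_2\circ\Psi_1^{-1}$ is not algebraic. Fix $a_1,a_2\in(0,d)$ and $\epsilon>0$. Then $f_1^n(a_1)=f_2^m(a_2)$ has $O(N^\epsilon)$ solutions with $0\le n,m\le N$.
\end{thmC}

\begin{obs}
The group $\G$ also contains all Dulac germs without logarithms and all convergent ones (Example~\ref{ex:easy}). We make no claim about the remaining abstract germs of Definition~\ref{def:dulac}. As in \cite{MRRZ}, only parabolic germs are iterated.
\end{obs}

\section{Split asymptotic expansions}\label{sec:split}

For $k>0$, let
\[
I_k=\{\zeta:\ -\pi/4\le k\im\zeta\le 5\pi/6\}.
\]
This strip is wider than $\pi/k$. It is asymmetric because the real axis is a Stokes line for resonant saddles. A \emph{gauge} is a function
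\[
B(\zeta)=C\sum_{k\in K,\ \zeta\notin I_k}\exp\big(-c\,e^{k\re\zeta}\big),
\]
where $c,C>0$ and $K\subset(0,\infty)$ is a finite set of \emph{levels}. A gauge vanishes in a strip around the real axis. For $\re\zeta>0$, a sum of gauges, a product $e^{A\re\zeta}B(\zeta)$, and $B(r\zeta+b)$ with $r>0$ and $b\in\R$, are each bounded by a gauge.

\begin{defi}
A \emph{cochain} on $\Omega_C$ is a family of functions $h_p$, $p\in\Omega_C$, called its \emph{members}. They are holomorphic on discs $|\zeta-p|<\rho$ of a fixed radius, and there is a gauge $B$ such that $|h_p-h_q|\le B(p)+B(q)$ wherever both are defined. The members with $p$ real glue to one holomorphic function, the \emph{core}.
\end{defi}

\begin{lem}[Quasianalyticity]\label{lem:PL}
If $\sup|h_p|=O(e^{-N\re p})$ for every $N$, then the core is zero.
\end{lem}

This is a variant of Ilyashenko's Phragm\'en--Lindel\"of theorem for cochains \cite{Il} and of the relative Watson lemma of Malgrange and Ramis \cite{MaRa}. The proof is in the Appendix.

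We now add a second variable. For $\delta,\rho>0$ and $p=(\zeta_p,w_p)$, put
\begin{align*}
W_\delta&=\{(\zeta,w):\ \zeta\in\Omega_{1/\delta},\ |\arg w|<\delta,\ 1/\delta<|w|<e^{\delta\re\zeta}\},\\
U_p(\rho)&=\{(\zeta,w):\ |\zeta-\zeta_p|<\rho,\ |w-w_p|<\rho|w_p|\}.
\end{align*}

\begin{defi}\label{def:split}
A \emph{split function} $G$ is a family of holomorphic functions $G_p$ on $U_p(\rho)$, $p\in W_\delta$, with two properties.

$(S1)$ For some gauge $B$, we have $|G_p-G_q|\le B(\zeta_p)+B(\zeta_q)$ on $U_p(\rho)\cap U_q(\rho)$.

$(S2)$ There are $P_i\in\C[w]$ and exponents $\alpha_i$ as in Definition~\ref{def:dulac} such that for every $N$ there is $M$ with
\[
G_p=\sum_{\alpha_i<N}P_i(w)e^{-\alpha_i\zeta}+O\big(|w|^Me^{-N\re\zeta}\big)\quad\text{on }U_p(\rho),\text{ uniformly in }p.
\]

The members with $\zeta_p$ real glue to one function $G(\zeta,w)$. A \emph{split germ} is a real-valued germ at $+\infty$ of the form $g(\zeta)=G(\zeta,\zeta)$, and $G$ is called a \emph{lift} of $g$. We let $\G$ be the set of germs $f$ such that $\tilde f(\zeta)=r\zeta+b+g(\zeta)$, with $r>0$, $b\in\R$ and $g$ split.
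\end{defi}

We may always decrease $\delta$ and $\rho$. By $(S2)$, the $G_p$ tend to $0$ uniformly as $\delta\to0$. We write $\partial=\partial_\zeta+\partial_w$ for differentiation along the lines $w-\zeta=\mathrm{const}$.

The following elementary fact will be used twice. Let $\xi$ be a holomorphic vector field on a disc of radius $\rho$, and let $\sigma\in\C$ satisfy $|\sigma|\sup|\xi|\le\rho/8$. Then the time-$\sigma$ map of $\xi$ is defined on the half disc. By Gronwall's lemma, changing $\xi$ by at most $e$ changes this map by $O(|\sigma|e)$. By Cauchy's inequality in $\sigma$, it equals
\begin{equation}\label{eq:Lie}
\sum_{j\le J}\frac{\sigma^j}{j!}\,\xi^j(\id)+O\big((|\sigma|\sup|\xi|)^{J+1}\big).
\end{equation}

\begin{lem}\label{lem:group}
$(a)$ The derivative of a split germ is split. A nonzero split germ has a nonzero expansion.

$(b)$ The set $\G$ is a group.

$(c)$ If $X$ is a split germ, the real time maps of $X\,d/d\zeta$ define elements of $\G$.
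\end{lem}

\begin{proof}
$(a)$ The derivative has the lift $\partial G$. If all $P_i$ vanish, Lemma~\ref{lem:PL} shows that $G(\cdot,w)=0$ for each large real $w$. Hence $G=0$ by analytic continuation.

$(b)$ Lift $r\zeta+b+g$ to the maps
\[
F_p(\zeta,w)=(r\zeta+b+G_p,\ rw+b+G_p),
\]
which send the line $w-\zeta=c$ to the line $w-\zeta=rc$. To compose, follow $F_p$ by the member of the second map based at $(r\zeta_p+b,rw_p)$. To invert, use the contraction principle on each line. In both cases the result is a Lipschitz function of the members involved, which gives $(S1)$. Taylor's formula gives $(S2)$, because the new coefficients arise from the $P_i$ by sums, products, derivatives and affine changes of $w$.

$(c)$ Take the time maps of the fields $X_p\partial$, where $(X_p)$ is a lift of $X$, and use \eqref{eq:Lie} and the Gronwall estimate.
\end{proof}

\section{Examples}\label{sec:ex}

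\begin{example}\label{ex:easy}
If the $P_i$ of a Dulac germ are constant, then $G(\zeta,w)=g(\zeta)$ is a lift. This covers germs analytic at the origin. If $g$ is a real convergent power series, without constant term, in finitely many monomials $\zeta^{m}e^{-\alpha\zeta}$ with $m\in\mathbb N$ and $\alpha>0$, we get a lift by replacing $\zeta^m$ with $w^m$. This covers $f(x)=x+x^2\log x$. In these cases there are no jumps.
\end{example}

\begin{prop}\label{prop:saddle}
The transition map of a real analytic hyperbolic saddle belongs to $\G$. Consequently, so does every return map.
\end{prop}

\begin{proof}
A return map is a composition of analytic germs and transition maps, so it suffices to prove the first claim. Let $D(\zeta)=r\zeta+b+g(\zeta)$ be a transition map in the logarithmic chart. We use the following classical facts \cite{Il}, \cite[\S24]{IY}; see also \cite{PRT}. The map $D$ is a Dulac germ with exponents in $\mathbb N+r\mathbb N$, and its $P_i$ are constant if $r$ is irrational. Moreover,
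\[
D(\zeta+2\pi i)=H(D(\zeta)),
\]
where $H$ is the holonomy of the outgoing separatrix. Here $H(\zeta)-\zeta-2\pi ir$ is a convergent series in $e^{-\zeta}$ without constant term.

By Example~\ref{ex:easy}, we may assume that some $P_i$ is not constant. Choose a positive integer $q$ with $qr\in\mathbb N$, and put $h=H^q-2\pi iqr$. Consider the formal series
\[
\widehat D_s=r\zeta+b+\sum P_i(\zeta+s)e^{-\alpha_i\zeta}.
\]
Since $q\alpha_i\in\mathbb N$, we have $\widehat D_{2\pi iqn}=h^n\circ\widehat D_0$ for all $n\in\mathbb N$. In particular $h\ne\id$, say $h=\zeta+Ae^{-\kappa\zeta}+\cdots$ with $A\neq0$. Let $\widehat\xi$ be the formal generator of $h$. Then
\begin{equation}\label{eq:shift}
\widehat D_s=\exp\Big(\frac{s}{2\pi iq}\,\widehat\xi\Big)\circ\widehat D_0\qquad\text{for all }s,
\end{equation}
because the coefficients of both sides are polynomials in $s$ which agree on $2\pi iq\mathbb N$.

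Let $P$ be the first nonconstant $P_i$. The leading terms of the identity $\widehat D_{2\pi iq}-\widehat D_0=h\circ\widehat D_0-\widehat D_0$ give $P(\zeta+2\pi iq)-P(\zeta)=Ae^{-\kappa b}$. So $P$ is affine. As $P$ is real, $A$ is purely imaginary. The petals of $h$ are therefore centered on the lines $\kappa\im\zeta=\pi/2+j\pi$, $j\in\mathbb Z$.

We apply the sectorial normalization theorem \cite{Ec,Vo}, \cite[\S21]{IY}. On each half-strip
\[
S_j=\{\re\zeta>R,\ |\kappa\im\zeta-\pi/2-j\pi|<9\pi/10\}
\]
it provides a holomorphic field $\xi_j$ with expansion $\widehat\xi$, and $\xi_j-\xi_{j+1}=O(\exp(-ce^{\kappa\re\zeta}))$ on $S_j\cap S_{j+1}$. By periodicity, the estimates are uniform in $j$.

For $p\in W_\delta$, put $j=0$ if $r\zeta_p\in I_\kappa$. Otherwise let $S_j$ be a strip whose center is nearest to $r\zeta_p$. Define
\[
G_p(\zeta,w)=\exp\Big(\frac{w-\zeta}{2\pi iq}\,\xi_j\Big)\big(D(\zeta)\big)-r\zeta-b .
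\]
This makes sense for small $\delta$ and $\rho$, because $(|w|+|\zeta|)e^{-\kappa r\re\zeta}$ is then small. If two bidiscs meet, their indices $j$ differ by at most one, and they coincide when both base points lie over $I_{\kappa r}$. The Gronwall estimate thus gives $(S1)$, with the single level $\kappa r$.

By \eqref{eq:Lie}, $G_p$ has an expansion whose coefficients are polynomials in $(\zeta,w)$. The powers of $|\zeta|$ in the remainders are harmless, since $|\zeta|=O((\re\zeta)^2)$. By \eqref{eq:shift} with $s=w-\zeta$, these coefficients are the $P_i(w)$. This gives $(S2)$. Finally, $G(\zeta,\zeta)=g(\zeta)$.
\end{proof}

\section{The infinitesimal generator of a split germ}\label{sec:gen}

The expansion of a Fatou coordinate is transfinite, but the expansion of the generator $1/\Psi'$ is an ordinary Dulac series. We therefore work with the generator.

\begin{prop}\label{prop:gen}
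Let $g$ be a positive split germ and $\tilde f=\id+g$. There is a split germ $X\sim g$ such that $X\circ\tilde f=\tilde f'X$. Its expansion is the formal generator of $\tilde f$.
\end{prop}

Let $G$ be a lift of $g$, with radius $\rho$ and gauge $B$. Let $\eta=P(w)e^{-\kappa\zeta}$ be the first nonzero term of its expansion. Since $g>0$, the polynomial $P$ is real with positive leading coefficient. We take $\rho<1/10$ and $\kappa\rho<1$, and we put
\[
k=9\kappa/10,\qquad t=1/|\eta|,\qquad F_p(\zeta,w)=(\zeta+G_p,\,w+G_p).
\]
In this section, $o(1)$ is a quantity which tends to $0$ with $\delta$, uniformly in $p\in W_\delta$. The constants $c,C>0$ depend on neither $\delta$ nor $p$. On $U_p(\rho)$ we have $G_p=\eta(1+o(1))$ and $t\asymp t(p)$. Also
\[
e^{k\re\zeta_p}\le t(p)\le Ce^{\kappa\re\zeta_p}.
\]

We first construct local generators, which are consistent up to jumps of level $k$. We then remove these jumps inside $I_k$ by following orbits.

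\subsection{Local generators}
The next lemma is a form of discrete averaging \cite{Ne,GV}.

\begin{lem}\label{lem:av}
Let $\gamma$ be holomorphic with $|\gamma|\le a$ on a disc of radius $R$. Put $\Delta\varphi=\varphi\circ(\id+\gamma)-\varphi$ and
\[
Y[\gamma]=\sum_{j=1}^{\nu}\frac{(-1)^{j-1}}{j}\Delta^j(\id),\qquad\text{where }64\nu a\le R .
\]
Then the following estimates hold on the half disc:

$(i)$ $|\Delta^j(\id)|\le a(8ja/R)^{j-1}$ for $j\le\nu$;

$(ii)$ $|Y[\gamma]-Y[\tilde\gamma]|\le8\sup|\gamma-\tilde\gamma|$ if also $|\tilde\gamma|\le a$;

$(iii)$ $|Y[\gamma]\circ(\id+\gamma)-(1+\gamma')Y[\gamma]|\le 6a\,2^{-\nu}$.
\end{lem}

\begin{proof}
If we reduce the radius by $\sigma\ge2a$, Cauchy's inequality gives $|\Delta\varphi|\le(2a/\sigma)\sup|\varphi|$. Apply this $j-1$ times to $\gamma=\Delta(\id)$, with $\sigma=R/4j$. We get $(i)$ on the disc of radius $3R/4$. The same argument shows that $|Y[\gamma]|\le4a$ there for every $\gamma$ bounded by $2a$.

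For $(ii)$ we may assume that $e=\sup|\gamma-\tilde\gamma|$ lies in $(0,a)$. Apply the Schwarz lemma to $\lambda\mapsto Y[\gamma+\lambda(\tilde\gamma-\gamma)]$ on $|\lambda|\le a/e$.

For $(iii)$, replace $\gamma$ with $\mu\gamma$, $|\mu|\le2$. The expression to be estimated is holomorphic in $\mu$ and bounded by $12a$. As a formal series in $\mu$, the operator $\log(1+\Delta)$ is a derivation which commutes with $1+\Delta$. Its value on $\id$ is therefore an invariant vector field, and this field agrees with $Y[\mu\gamma]$ modulo $\mu^{\nu+1}$. So the expression vanishes to order $\nu+1$ at $\mu=0$, and the Schwarz lemma applies again.
\end{proof}

Fix a small $c_0>0$, and let $\Delta\varphi=\varphi\circ F_p-\varphi$. On $U_p(\rho/4)$ define
\[
Y_p=\sum_{1\le j\le c_0t(p)}\frac{(-1)^{j-1}}{j}\Delta^j(\zeta).
\]
We apply Lemma~\ref{lem:av} on the discs $\{z+(v,v):|v|<\rho/2\}$, for $z\in U_p(\rho/4)$. Wherever the terms are defined, we obtain
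\begin{equation}\label{eq:Y}
\begin{gathered}
Y_p=G_p+O(t^{-2}),\qquad |Y_p\circ F_p-(1+\partial G_p)Y_p|\le Ce^{-ct},\\
|Y_p-Y_q|\le C\big(B(\zeta_p)+B(\zeta_q)+e^{-ct}\big).
\end{gathered}
\end{equation}
In the last estimate, the terms which occur in only one of the two sums are bounded by means of $(i)$.

The family $(Y_p)$ satisfies $(S2)$. Indeed, by $(i)$ the terms with $j>J$ contribute $O(t^{-J-1})$, and each of the first $J$ terms has an expansion by Taylor's formula. The points with $c_0t(p)<J$ form a bounded set and can be ignored. The resulting expansion is the formal series $\log(1+\Delta)(\zeta)$. On the diagonal it is the formal generator of $\tilde f$.

\subsection{Orbits in the attracting strip}
For $p_0=(\zeta_0,w_0)$ with $\zeta_0\in I_k$, put
\[
p_{n+1}=F_{p_n}(p_n),\qquad p_n=(\zeta_n,w_n),\qquad t_n=t(p_n).
\]

\begin{lem}\label{lem:orbit}
Choose $\rho'$ small, then $\delta$ small, then $\delta'$ much smaller than $\delta$. If $p_0\in W_{\delta'}$, then all $p_n$ lie in $W_\delta$, and the following hold.

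$(a)$ We have $t_n\asymp t_0+n$ and $\re\zeta_n\ge\re\zeta_0-C$.

$(b)$ We have $B(\zeta_n)\le B'(\zeta_0)\,t_n^{-4}$, for a gauge $B'$ with the same levels as $B$.

$(c)$ Let $z_0\in U_{p_0}(4\rho')$ and $z_{n+1}=z_n+(v_n,v_n)$. Suppose that $v_n=\eta(z_n)(1+o(1))$ as long as $z_n\in U_{p_n}(\rho/2)$. Then $z_n\in U_{p_n}(\rho/10)$ for all $n$.
\end{lem}

\begin{proof}
Put $T=1/(\kappa\eta)$, so that $\partial\log T=\kappa-P'/P=\kappa+o(1)$. A step of size $\eta(1+o(1))$ along a line $w-\zeta=\mathrm{const}$ then increases $T$ by $1+o(1)$. We argue by induction on $n$.

$(a)$ As $\zeta_0\in I_k$, we have $|\arg T(p_0)|<0.95\pi$. Together with $T(p_n)=T(p_0)+n(1+o(1))$, this gives $t_n\asymp t_0+n$. Moreover,
\[
\zeta_n-\zeta_0=(\kappa^{-1}+o(1))\big(\log T(p_n)-\log T(p_0)\big).
\]
The last factor has bounded imaginary part and real part bounded below. Hence $\re\zeta_n\ge\re\zeta_0-C$.

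Let $l\ge k$ be either $k$ or a level of $B$. On the boundary lines of $I_l$ we have $0<|\kappa\im\zeta|<\pi$. Since $\arg G_p(p)=-\kappa\im\zeta_p+o(1)$, the steps near these lines point into $I_l$. The steps are also small, so an orbit which starts in $I_l$ stays in $I_l$. In particular $\zeta_n\in I_k$. As $w_n=w_0+\zeta_n-\zeta_0$, we get $p_n\in W_\delta$.

$(b)$ The levels $l\le k$ do not contribute to $B(\zeta_n)$, because $I_k\subset I_l$. By the invariance just proved, a level $l>k$ which contributes to $B(\zeta_n)$ also contributes to $B(\zeta_0)$. Write $\exp(-ce^{l\re\zeta_n})$ as the square of $\exp(-\frac c2e^{l\re\zeta_n})$. Bound one factor using $\re\zeta_n\ge\re\zeta_0-C$, and the other by $Ct_n^{-4}$.

$(c)$ We have $T(z_n)-T(p_n)=O(\rho't_0)+o(1)n$, so $T(z_n)/T(p_n)=1+O(\rho')+o(1)$. The ratio of the $w$-coordinates satisfies the same estimate, since their difference changes only by the bounded difference of the $\zeta$-coordinates. As $e^{\kappa\zeta}=\kappa P(w)T$, the $\zeta$-coordinates differ by $O(\rho')+o(1)$. This closes the induction.
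\end{proof}

\subsection{Proof of Proposition~\ref{prop:gen}}
Fix $p_0$ as in Lemma~\ref{lem:orbit}. Call a sequence $H=(H_n)$ of holomorphic functions on $U_{p_n}(\rho/2)$ \emph{admissible} if $|H_n-G_{p_n}|\le t_n^{-3}$. For $z_0\in U_{p_0}(\rho')$, put
\[
z_{n+1}=z_n+\big(H_n(z_n),H_n(z_n)\big),\qquad J_n=\prod_{j<n}\big(1+\partial H_j(z_j)\big).
\]
This orbit is defined by Lemma~\ref{lem:orbit}$(c)$. Taylor's formula, $(S1)$ and Lemma~\ref{lem:orbit}$(b)$ give
\[
G_{p_{n+1}}(z_{n+1})=\big(1+\partial H_n(z_n)\big)\,G_{p_n}(z_n)\,\big(1+O(t_n^{-2})\big).
\]
Since $\sum t_n^{-2}=O(1/t_0)$, we have $|J_n|\asymp t_0/t_n$, and the limit
\begin{equation}\label{eq:Sz}
X[H](z_0):=\lim\frac{G_{p_n}(z_n)}{J_n}=\lim\frac{\eta(z_n)}{J_n}=G_{p_0}(z_0)\big(1+O(1/t_0)\big)
\end{equation}
exists. The two limits agree because $\re\zeta_n\to\infty$ while $w_n-\zeta_n$ is constant. The first is uniform, so $X[H]$ is holomorphic in $z_0$ and in any holomorphic parameter of $H$. This is Szekeres' formula for the generator \cite{Sz}.

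For $p\in W_{\delta'}$, define $X_p$ on $U_p(\rho')$ by
\[
X_p=X[(G_{p_n})]\ \text{ with }p_0=p\quad\text{if }\zeta_p\in I_k,\qquad X_p=Y_p\quad\text{otherwise}.
\]

\emph{Step 1: comparison with $Y_p$.} Let $\zeta_0\in I_k$. By \eqref{eq:Y}, the sequence $Y_{p_n}(z_n)/J_n$ starts at $Y_{p_0}(z_0)$ and tends to $X_{p_0}(z_0)$. Its increments are at most $Ct_n\big(e^{-ct_n}+B(\zeta_n)+B(\zeta_{n+1})\big)$. Summing, we get
\begin{equation}\label{eq:XY}
|X_{p_0}-Y_{p_0}|\le C\big(e^{-ct_0}+B'(\zeta_0)\big).
\end{equation}
The right side is $O(e^{-N\re\zeta_0})$ for all $N$. Hence $(X_p)$ satisfies $(S2)$, with the expansion of $(Y_p)$.

Consider two base points, at least one of which does not lie over $I_k$. We have $e^{-ct}\le\exp(-ce^{k\re\zeta})$, so \eqref{eq:Y} and \eqref{eq:XY} give $(S1)$ for this pair once $k$ is added to the levels.

\emph{Step 2: two base points over $I_k$.} Here no jump of level $k$ is allowed. Let $p_0,\tilde p_0$ be the base points, and let $z_0\in U_{p_0}(\rho')\cap U_{\tilde p_0}(\rho')$. By Lemma~\ref{lem:orbit}$(c)$ we have $\tilde p_n\in U_{p_n}(\rho/10)$, so $G_{\tilde p_n}$ is defined on $U_{p_n}(\rho/2)$. Put $e=B'(\zeta_0)+B'(\tilde\zeta_0)<1$ and
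\[
H_n^\lambda=G_{p_n}+\lambda\,(G_{\tilde p_n}-G_{p_n}).
\]
By $(S1)$ and Lemma~\ref{lem:orbit}$(b)$, the sequence $H^\lambda$ is admissible whenever $|\lambda|e\le1$. The function $\lambda\mapsto X[H^\lambda](z_0)$ is holomorphic and bounded by $1$. By the second limit in \eqref{eq:Sz}, its values at $0$ and $1$ are $X_{p_0}(z_0)$ and $X_{\tilde p_0}(z_0)$. The Schwarz lemma gives
\[
|X_{p_0}(z_0)-X_{\tilde p_0}(z_0)|\le2e .
\]
This holds also when $e=0$, and it completes the proof of $(S1)$.

\emph{Step 3: the diagonal.} Let $p_0=(\zeta,\zeta)$ with $\zeta$ real. Then $(\zeta_n)$ is the real orbit of $\tilde f$, and \eqref{eq:Sz} reads
\[
X(\zeta,\zeta)=\lim_{n\to\infty}\frac{P(\zeta_n)e^{-\kappa\zeta_n}}{(\tilde f^n)'(\zeta)}.
\]
This germ is real and equivalent to $g$. The chain rule gives $X\circ\tilde f=\tilde f'X$. \qed

\section{O-minimality of split germs}\label{sec:omin}

\begin{prop}\label{prop:omin}
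There is an o-minimal expansion of $\R_{\mathrm{an},\exp}$ in which all split germs are definable.
\end{prop}

The main point is that a square system has finitely many regular zeros. We prove it by showing that a nonstandard zero can always be deformed.

\subsection{Algebras with ordered scales}
We use $m$ \emph{scales} $s=(s_1,\dots,s_m)$ and $n$ \emph{small variables} $u=(u_1,\dots,u_n)$. For $C>1$ they range over the convex domains
\[
D_C=\{\re s_1>C,\ \ \re s_{i+1}>C\re s_i,\ \ |\im s_i|<1/C,\ \ |u_j|<1/C\}.
\]
Two functions have the same \emph{germ} if they agree on some $D_C$. We write $s=(s',s_m)$, and $D'_C$ for the domain without $s_m$. A \emph{monomial} is a function $e^{\lambda\cdot s}$ with $\lambda\in\R^m$. The \emph{top scale} of $\lambda\neq0$ is the last $s_i$ with $\lambda_i\ne0$. We write $\lambda>0$ if that coefficient is positive, which orders the monomials.

\begin{defi}\label{def:A}
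Let $\A_{0,n}=\C\{u\}$. For $m\ge1$, a germ $h$ belongs to $\A_{m,n}$ if it is holomorphic on some $D_C$ and there are holomorphic functions $h_\beta$ on $D'_C$, with germs in $\A_{m-1,n}$, which satisfy the two conditions below. The real index $\beta$ takes finitely many values below each bound.

$(A1)$ For each $N$, we have $|h-\sum_{\beta\le N}h_\beta e^{-\beta s_m}|\le e^{-N\re s_m}$ on some $D_{C_N}$.

$(A2)$ For each fixed $s'$ in $D_C'$, the function $h$ is, for large $\re s_m$, the core of a cochain $(h_p)$ in the variable $s_m$. The members are holomorphic in $u$ for $|u_j|<1/C$, and
\[
h_p-\sum_{\beta\le N}h_\beta(s',u)e^{-\beta s_m}=O(e^{-N\re s_m})\qquad\text{for each }N.
\]
The domain, radius, gauge and constants are independent of $u$, but may depend on $s'$.
\end{defi}

\begin{lem}\label{lem:lead}
Every nonzero $h\in\A_{m,n}$ has the form $h=e^{\lambda\cdot s}(H(u)+o(1))$, with $0\ne H\in\C\{u\}$. Here $o(1)$ tends to $0$ as $C\to\infty$, uniformly for $s$ in $D_C$ and $u$ in a fixed polydisc.
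\end{lem}

\begin{proof}
We use induction on $m$. If all the germs $h_\beta$ are zero, the $h_\beta$ vanish on the connected set $D'_C$. By $(A2)$ and Lemma~\ref{lem:PL}, $h$ then vanishes for every $s'$ and $u$. Otherwise, apply the induction hypothesis to the first nonzero $h_\beta$ and use $(A1)$.
\end{proof}

We call $h$ \emph{bounded} if $h=0$ or $\lambda\le0$. Its \emph{limit} $h^\infty\in\C\{u\}$ is then $H$ if $\lambda=0$, and $0$ otherwise. A bounded $h$ is \emph{small} if $h^\infty(0)=0$, and a \emph{unit} if $h^\infty(0)\ne0$. For small $h$, we have $\sup_{D_C}|h|\to0$ as $C\to\infty$. We call $h$ \emph{normal} if it is zero or a monomial times a unit.

\begin{lem}\label{lem:closure}
$(a)$ The set $\A_{m,n}$ is an algebra containing $\C\{u\}$ and the monomials. It is stable under $\partial/\partial u_j$ and under $h\mapsto(h-h|_{u_n=0})/u_n$. Inserting a new scale at any position embeds it in $\A_{m+1,n}$.

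$(b)$ If $h\in\A_{m,n}$ and $v_1,\dots,v_n\in\A_{m,n'}$ are small, then $h(s,v)\in\A_{m,n'}$. In particular, units have inverses and logarithms in the algebra.

$(c)$ If $h$ is small and $\partial h/\partial u_n$ is a unit, then $h=0$ has a small solution $u_n=\varphi\in\A_{m,n-1}$.

$(d)$ Let $G$ be a split function. Let $\lambda,\mu>0$, with the top scale of $\mu$ below that of $\lambda$. Let $a\in\R$ and $b>0$, and let $v,v'\in\A_{m,n}$ be small. Then
\[
G\big(\lambda\cdot s+a+v,\ e^{\mu\cdot s}(b+v')\big)\in\A_{m,n}.
\]
\end{lem}

The proof is in the Appendix. From now on we usually omit the indices and write $\A$.

\subsection{Normalization at a nonstandard point}
Fix a nonprincipal ultrapower ${}^*\R$ of $\R$, and put ${}^*\C={}^*\R[i]$. We write $\mathrm{st}$ for the standard part, $x\ll y$ if $x/y$ is infinitesimal, and $x\asymp y$ if $x/y$ and $y/x$ are finite.

A \emph{marked point} $(s^*,u^*)$ is a point which lies in ${}^*D_C$ for every real $C$. Each $h\in\A$ has a value $h^*$ there, and $h^*\ne0$ if $h$ is normal and nonzero. A \emph{modification} is a map $\pi(\tilde s,\tilde u)=(s,u)$ with the following properties:
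\begin{itemize}
\item $s$ is a subtuple of $\tilde s$, and the $u_j$ are small elements of $\A_{\tilde m,\tilde n}$, with $\tilde n\le n$;
\item $\pi$ sends a new marked point to $(s^*,u^*)$, and $d\pi$ is injective at that point.
\end{itemize}
Modifications can be composed. By Lemma~\ref{lem:closure}, they act on $\A$ and preserve small elements, units and normal elements.

\begin{lem}\label{lem:normal}
Finitely many elements of $\A$ can be made normal by a modification. In particular, those which vanish at the marked point become identically zero.
\end{lem}

\begin{proof}
It suffices to treat one $h\ne0$. We use induction on $n$ and, for fixed $n$, on the order $\nu$ at $0$ of the series $H$ from Lemma~\ref{lem:lead}. If $\nu=0$, which is always so for $n=0$, there is nothing to prove.

Let $\nu\ge1$. Divide $h$ by its leading monomial. After a linear change of $u$, the series $H$ has order $\nu$ on the $u_n$-axis. Solve $\partial^{\nu-1}h/\partial u_n^{\nu-1}=0$ for $u_n$ by Lemma~\ref{lem:closure}$(c)$, and translate $u_n$ by the solution. With $u'=(u_1,\dots,u_{n-1})$, we get
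\[
h=\sum_{j\le\nu-2}h^{(j)}(s,u')\,u_n^j+Uu_n^\nu,\qquad U\text{ a unit}.
\]
By induction on $n$, a modification in $(s,u')$ makes all $h^{(j)}$ normal. If $u_n^*=0$, we restrict to $u_n=0$ and conclude by induction on $n$.

Otherwise, subtract real multiples of the $\re s_i^*$ from $-\log|u_n^*|$, as long as the remainder has the magnitude of one of them. After at most $m$ steps we have $-\log|u_n^*|=\lambda\cdot\re s^*+\sigma$, and there are two cases.

\emph{Case 1: $\sigma$ is infinite, and $\sigma\not\asymp\re s_i^*$ for all $i$.} Put $c=\mathrm{st}(u_n^*/|u_n^*|)$. Insert a new scale $s_{\mathrm{new}}$ with $\re s_{\mathrm{new}}^*=|\sigma|$, and substitute $u_n=c\,e^{-\lambda\cdot s\mp s_{\mathrm{new}}}$, where $\pm$ is the sign of $\sigma$. A suitable infinitesimal $\im s^*_{\mathrm{new}}$ makes this a modification. It lowers $n$, and we conclude by induction.

\emph{Case 2: $\sigma$ is finite.} Then $\lambda>0$, and $c=\mathrm{st}(u_n^*e^{\lambda\cdot s^*})$ is nonzero. Substitute $u_n=e^{-\lambda\cdot s}(c+\tilde u_n)$, and divide $h$ by the largest of the monomials in its nonzero terms. On the $\tilde u_n$-axis, the limit of the result is $Q(c+\tilde u_n)$, where $Q(y)$ is a nonzero polynomial of degree at most $\nu$ with no term in $y^{\nu-1}$. Such a polynomial cannot have $c\ne0$ as a root of multiplicity $\nu$. So $\nu$ drops.
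\end{proof}

\subsection{Regular zeros}
Let $\F_N$ be the algebra of real analytic functions on $\R^N$ generated by:
\begin{itemize}
\item the $x_i$ and the $e^{x_i}$;
\item the functions which extend analytically to $(\R P^1)^N$;
\item the functions $g(c+x_i^2)$, where $g$ represents a split germ and is analytic on $[c,\infty)$.
\end{itemize}
By Lemma~\ref{lem:group}$(a)$, it is closed under partial derivatives.

\begin{lem}\label{lem:finite}
Every $\Phi\in(\F_N)^N$ has finitely many regular zeros.
\end{lem}

\begin{proof}
Otherwise $\Phi$ has a regular zero $x^*\in{}^*\R^N\setminus\R^N$. Let $a_1,\dots,a_l$ be those polynomials $x_i$ or $c+x_i^2$ which occur in $\Phi$ as an argument of $\exp$ or of a split germ, and which are infinite at $x^*$. Introduce new coordinates $E_1,\dots,E_l$, with values $E_j^*=\exp a_j(x^*)$.

To each coordinate $y$ of $(x,E)$ attach a small variable: $y-\mathrm{st}(y^*)$ if $y^*$ is finite, and $1/y$ otherwise. This gives a marked point with no scales. We modify it several times, keeping the names of all functions. Throughout, the map $(s,u)\mapsto(x,E)$ has injective differential at the marked point.
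\smallskip

\emph{Step 1: separating the variables.} Make the initial small variables normal. Then the $x_i$ belong to $\A$, and the $E_j$ are normal. Make the $a_j$ normal too. The values $E_j^*$ and $a_j^*$ are real and $\im s^*$ is infinitesimal, so the corresponding units have real limits at $0$. Hence
\[
E_j=\exp\Lambda_j,\qquad \Lambda_j=\lambda_j\cdot s+(\text{real constant})+(\text{small}),\qquad \Lambda_j^*=a_j^*.
\]
The top scale of $\lambda_j$ has the magnitude of $a_j^*$. The top scale of the monomial of $a_j$ has the magnitude of $\log|a_j^*|$, so it is lower.

In $\Phi$, replace each $e^{a_j}$ with $E_j$, and each $g(a_j)$ with $G(\Lambda_j,a_j)$, where $G$ is a lift of $g$. The latter belongs to $\A$ by Lemma~\ref{lem:closure}$(d)$. Apart from the $x_i$, the remaining generators are convergent series in the initial small variables. We obtain $\widetilde\Phi\in\A^N$, which vanishes at the marked point. After a modification, $\widetilde\Phi\equiv0$.
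\smallskip

\emph{Step 2: the exponential relations.} Let $q$ be the dimension of the real span of the $\lambda_j$. If $\sum c_j\lambda_j=0$ with $c_j\in\R$, then $\sum c_j(\Lambda_j-a_j)$ belongs to $\A$ and vanishes at the marked point. After a modification, all these combinations vanish identically. Consequently, the equations
\begin{equation}\label{eq:tangent}
d(\Lambda_j-a_j)(\xi)=0,\qquad j=1,\dots,l,
\end{equation}
impose at most $q$ linear conditions on a tangent vector $\xi\in{}^*\C^{m+n}$ at the marked point.

We can arrange that $m+n>q$. If $q=0$ this is clear, because $x^*$ is nonstandard. Let $q\ge1$. Choose a nonzero combination $\sum c_j\lambda_j$ whose top scale $s_i$ is as low as possible, and make $a=\sum c_ja_j$ normal. We have $a^*=\sum c_j\Lambda_j^*\asymp\re s_i^*$. So the top scale of the monomial of $a$ has the magnitude of $\log\re s_i^*$, and it lies below $s_i$. The nonzero elements of a $q$-dimensional space of linear forms have $q$ distinct top scales. Hence $m\ge q+1$.
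\smallskip

\emph{Step 3: a deformation.} By Step 2, \eqref{eq:tangent} has a solution $\xi\ne0$. Put $\dot x=dx(\xi)$. At the marked point,
\[
dE_j(\xi)=e^{a_j}\,da_j(\xi),\qquad d\big(G(\Lambda_j,a_j)\big)(\xi)=g'(a_j)\,da_j(\xi).
\]
If $\dot x=0$, the first formula gives $dE(\xi)=0$, contrary to injectivity. So $\dot x\ne0$. The two formulas also give $d\Phi(x^*)\dot x=d\widetilde\Phi(\xi)=0$. This contradicts the regularity of $x^*$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:omin}]
We use Wilkie's theorem \cite[Theorem~1.9]{Wi}. It states that an expansion of the real ordered field by total $C^\infty$ functions is o-minimal under the following condition: for each quantifier-free definable set $S$, the number of connected components of $S\cap L$ is bounded independently of the affine subspace $L$.

Consider the expansion by all elements of the $\F_N$. It defines $\exp$, the restricted analytic functions and the split germs. We introduce variables for subterms, and replace each inequality $y>0$ with an equation $yv^2=1$. Then $S\cap L$ becomes a projection of the zero set of $\varphi(\cdot,t)$, where $\varphi$ is a fixed element of some $\F_N$ and the parameter $t$ describes $L$. Lemma~\ref{lem:finite} and Lemma~\ref{lem:Lion} in the Appendix give the required bound.
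\end{proof}

\section{Proof of Theorem A}\label{sec:A}

By Speissegger's theorem \cite{Sp}, every o-minimal expansion of the real field has an o-minimal expansion, its Pfaffian closure, which defines the primitives of its definable $C^1$ functions on intervals. Let $\mathcal R$ be the Pfaffian closure of the structure in Proposition~\ref{prop:omin}. Let $\G$ be as in Definition~\ref{def:split}.

$(i)$ This follows from Lemma~\ref{lem:group}$(b)$ and Propositions~\ref{prop:saddle} and~\ref{prop:omin}.

$(ii)$ For a parabolic $f$ we have $\tilde f=\id+g$ with $g\ne0$. By Lemma~\ref{lem:group}$(a)$, $g$ has constant sign near $+\infty$. Replacing $f$ with $f^{-1}$ and $\Psi$ with $-\Psi$ if necessary, we assume that $g>0$.

Let $X$ be given by Proposition~\ref{prop:gen}, and put $\widetilde\Psi=\int d\zeta/X$. This function is analytic, increasing and definable in $\mathcal R$. Since $X\circ\tilde f=\tilde f'X$, the difference $\widetilde\Psi\circ\tilde f-\widetilde\Psi$ is constant. It equals the integral of $1/X$ over $[\zeta,\zeta+g(\zeta)]$, which tends to $1$ because $X\sim g\sim P(\zeta)e^{-\kappa\zeta}$. So $\Psi(x)=\widetilde\Psi(-\log x)$ is a Fatou coordinate. Its flow is definable, and it consists of elements of $\G$ by Lemma~\ref{lem:group}$(c)$.

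$(iii)$ Put $e(x)=x-f(x)$. Since $f'\to1$, we have $e(f^{-1}(x))\sim e(x)$. Let $\Psi_1$ be a Fatou coordinate definable in some o-minimal structure. Near $0$ it is $C^1$, with monotone derivative. By the mean value theorem, $-\Psi_1'$ takes the value $1/e(x)$ in $(f(x),x)$, and the value $1/e(f^{-1}(x))$ in $(x,f^{-1}(x))$. Hence $-\Psi_1'\sim1/e$, and the same holds for $\Psi$. The quotient $\Psi_1'/\Psi'$ is $f$-invariant and tends to $1$, so it equals $1$.

Finally, the Fatou coordinate of \cite{Fatou} is a sum of primitives of finitely many blocks of $1/\widehat X$, plus a remainder with a finite limit at $0$. Here $\widehat X$ is the formal generator, and a block collects the terms with one power of $x$. Our $\Psi$ has the same form, because $X$ has the expansion $\widehat X$. The difference of the two is $f$-invariant and has a finite limit, so it is constant. \qed

\section{Proofs of Theorems B and C}\label{sec:BC}

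\begin{proof}[Proof of Theorem B]
$(i)$ By Theorem~A, $y_\varepsilon$ and $\tau_\varepsilon$ are definable, and so is $A_f^c$ by \eqref{eq:lengths}. The germs of the functions of one variable definable in an o-minimal structure form a Hardy field.

$(ii)$ We have $x_{\lceil\tau_\varepsilon\rceil}=f^\theta(y_\varepsilon)$. Substitute this in \eqref{eq:lengths}.

$(iii)$ The function $A_f(x_0,\cdot)$ is piecewise affine with infinitely many slopes near $0$, so its derivative takes an infinite discrete set of values. This excludes o-minimality. At $\varepsilon_n$ we have $\theta=0$, so $A_f^c=A_f$ there. Two germs which are definable in the same o-minimal structure and agree on a sequence tending to $0$ are equal.
\end{proof}

\begin{proof}[Proof of Theorem C]
In an o-minimal structure, the number of connected components of the fibers of a definable family is bounded \cite[Chapter~3]{vdD}.

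$(i)$ Apply this to the sets $\{t\ge0:\ (t,f_1^t(a_1),\dots,f_k^t(a_k))\in Z\}$, with parameters $a_1,\dots,a_k$, and intersect with $\mathbb N$.

$(ii)$ Apply it to the sets of fixed points of $f_1^{t_1}\circ\cdots\circ f_k^{t_k}$, with parameters $t_1,\dots,t_k$.

$(iii)$ Normalize by $\Psi_j(a_j)=0$. The solutions are the integer points on the graph $m=\Psi_2\circ\Psi_1^{-1}(n)$. This graph is definable. It contains no semialgebraic arc, since the function is analytic and not algebraic. By the Pila--Wilkie theorem \cite{PW}, a definable set without semialgebraic arcs has $O(N^\epsilon)$ rational points of height at most $N$.
\end{proof}

\section{Appendix}

\begin{proof}[Proof of Lemma~\ref{lem:PL}]
Write $\sigma=\re\zeta$, and let $k_1<\dots<k_m$ be the levels, with $m\ge1$. Put $J_i=\frac{25}{26}I_{k_i}$. This strip has width $\pi/\gamma_i$, where $\gamma_i=\frac{24}{25}k_i$, and $J_{i+1}$ lies in the interior of $J_i$.

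Glue the members $h_p$ by a fine partition of unity with bounded gradients. We get a smooth function $h$ on some $\Omega_{C}$, with $C\ge1$. It equals the core near the real axis and is $O(e^{-N\sigma})$ for every $N$. Moreover,
\[
|\bar\partial h|\le C\exp(-ce^{k_1\sigma})\ \text{ on }\Omega_C,\qquad |\bar\partial h|\le C\exp(-ce^{k_{i+1}\sigma})\ \text{ on }J_i\ \ (i<m),
\]
and $\bar\partial h=0$ on $J_m$.

We use the following estimate repeatedly. Let $U$ be a domain with $\overline U\subset\Omega_C$. Let $\Lambda$ be holomorphic near $\overline U$, with $\re\Lambda$ bounded above on $\partial U$. If $e^{N\Lambda}h$ is bounded on $U$, then
\begin{equation}\label{eq:PL}
|h|\le C^{N+1}(1+M_N)\,e^{-N\re\Lambda}\ \text{ on }U,\qquad M_N=\sup_Ue^{\sigma}|e^{N\Lambda}\bar\partial h|,
\end{equation}
with $C$ independent of $N$. Indeed, $e^{-\sigma}$ is bounded and integrable on $\Omega_1$. So the Cauchy transform of $e^{N\Lambda}\bar\partial h$ over $U$ is bounded by $CM_N$. Subtracting it from $e^{N\Lambda}h$ leaves a bounded holomorphic function, to which the maximum principle applies.

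We claim that for each $i$ there is $\gamma>\gamma_i$ such that $h=O(\exp(-e^{\gamma\sigma}))$ on $J_i$.

For $i=1$, take $\Lambda=\zeta-A\sqrt\zeta$ with $A$ large, and $U=\{\sigma>0,\ \re\Lambda>0\}$. Then $\log M_N\le(N/k_1)\log N+CN$, and $\re\Lambda=\sigma-O(\sqrt\sigma)$ on $J_1$. Choose $\gamma\in(\gamma_1,k_1)$ and $N=\lfloor e^{\gamma\sigma}\rfloor$. For large $\sigma$, \eqref{eq:PL} gives $|h|\le e^{-N}$, as claimed.

Assume the claim for $i$. Take $U=J_i\cap\{\sigma>\sigma_0\}$ and $\Lambda=\exp\big(\gamma_i(\zeta-\omega)\big)$, where $\omega$ is the point of the imaginary axis on the midline of $J_i$. By the claim, $e^{N\Lambda}h$ is bounded on $U$.

Suppose $i<m$, and write $k=k_{i+1}$. Then $\log M_N\le CN^{k/(k-\gamma_i)}$, and $\re\Lambda\ge ce^{\gamma_i\sigma}$ on $J_{i+1}$. Choose $\gamma'\in(\gamma_{i+1},k)$ and $N=\lfloor e^{(\gamma'-\gamma_i)\sigma}\rfloor$. Since $\gamma'<k$, we have $\log M_N=o(e^{\gamma'\sigma})$. So \eqref{eq:PL} gives $|h|\le\exp(-ce^{\gamma'\sigma})$ on $J_{i+1}$ for large $\sigma$, which proves the claim for $i+1$.

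For $i=m$ we have $M_N=0$. Letting $N\to\infty$ in \eqref{eq:PL} shows that $h=0$ far out on the real axis. Hence the core is zero.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:closure}]
All parts are proved by induction on $m$, the case $m=0$ being classical. Elements of $\A_{m-1,n}$ are $O(e^{A\re s_{m-1}})$ on some $D_C'$ (bounded, if $m=1$). Such factors are absorbed in $(A1)$ by using a longer partial sum. We increase $C$ freely, but only finitely many times when choosing the common domain of the coefficients.

$(a)$ Perform the operations on the coefficients and on the members, and use Cauchy's inequalities on a smaller polydisc. If the new scale is inserted at the top, the expansion has the single term $h$. Otherwise, apply the induction hypothesis to the coefficients.

$(b)$ The expansion of $v$ has only exponents $\beta\ge0$, and its coefficient $v_0$ is small. Choose $C'$ so that $v$ and $v_0$ take values in half the polydisc of $h$ on $D_{C'}$. Expanding at $v_0$ gives the formal series
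\[
\sum_\beta\sum_{j\in\mathbb N^n}\frac{(\partial_u^jh_\beta)(s',v_0)}{j!}\,(v-v_0)^j\,e^{-\beta s_m}.
\]
Each coefficient of this series is a finite sum of products of functions $(\partial_u^jh_\beta)(s',v_0)$ and coefficients of $v$. So it is holomorphic on $D'_{C'}$, and its germ lies in $\A_{m-1,n'}$ by induction. As $v-v_0$ decays exponentially in $s_m$, Taylor's formula gives $(A1)$.

For fixed $s'$, the members $v_p$ tend to $v_0$ uniformly as $\re p\to\infty$. So the compositions $h_p(s_m,v_p)$ are defined on a smaller domain $\Omega_{C''}$, and Taylor's formula gives their expansion. The Lipschitz constant of $h_p$ in $u$ is $O(e^{A\re p})$, so their jumps are bounded by a gauge.

$(c)$ Normalize by $\partial h^\infty/\partial u_n(0)=1$. Choose $R$ small and then $C$ large. For $|u_n|\le R$ and the other variables in $D_C$, we have
\[
|\partial h/\partial u_n-1|<1/4,\qquad \big|h|_{u_n=0}\big|<R/8,
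\]
and the same holds for the coefficient $h_0$. For fixed $s'$ and large $\re p$, the members $h_p$ satisfy these bounds with the constants doubled.

In all three cases, $u_n\mapsto u_n-h$ is a contraction of the disc $|u_n|\le R/2$. Let $\varphi$, $\varphi_0$ and $\varphi_p$ be the fixed points. A point of this disc where the function has modulus $e$ lies within $2e$ of the fixed point. Hence $\varphi$ is small, and the jumps of $(\varphi_p)$ are at most twice those of $(h_p)$.

By induction, $\varphi_0\in\A_{m-1,n-1}$. The equation has a formal solution $\varphi_0+\sum_{\beta>0}\varphi_\beta e^{-\beta s_m}$. Its coefficients are polynomials in the $u_n$-derivatives of the $h_\beta$ at $\varphi_0$, and in the inverse of $\partial h_0/\partial u_n$ at $\varphi_0$. They are holomorphic on a common domain and lie in $\A_{m-1,n-1}$. The truncations solve the equation to arbitrarily high order, so they approximate $\varphi$ and $\varphi_p$ as $(A1)$ and $(A2)$ require.

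$(d)$ By $(a)$ and $(b)$, we may assume that $v,v'$ are variables and that $s_m$ is the top scale of $\lambda$. Then $\mu_m=0$. Write $\lambda=(\lambda',\lambda_m)$ and $\mu=(\mu',0)$. For large $C$, the real point $(\lambda\cdot\re s+a,\ be^{\mu\cdot\re s})$ lies in $W_\delta$, and its bidisc contains the argument of $G$. So the function is holomorphic on $D_C$. Its coefficients are
\[
P_i\big(e^{\mu'\cdot s'}(b+v')\big)\,e^{-\alpha_i(\lambda'\cdot s'+a+v)},\qquad \beta=\alpha_i\lambda_m,
\]
and $(S2)$ gives $(A1)$. For $(A2)$, use at the point $p$ the member of $G$ based at $(\lambda_mp+\lambda'\cdot\re s'+a,\ be^{\mu'\cdot\re s'})$. The required estimates are then $(S1)$ and $(S2)$.
\end{proof}

The last lemma is due to Lion \cite{Lion}. We include a proof for our algebras.

\begin{lem}\label{lem:Lion}
Let $x\in\R^N$ and $t\in\R^k$.

$(a)$ For $\Phi\in(\F_{N+k})^N$, the number of regular zeros of $\Phi(\cdot,t)$ is bounded in $t$.

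$(b)$ For $\varphi\in\F_{N+k}$, the number of components of $\{\varphi(\cdot,t)=0\}$ is bounded in $t$.
\end{lem}

\begin{proof}
$(a)$ We use induction on $k$, for all $N$ at once. The case $k=0$ is Lemma~\ref{lem:finite}. Write $t=(t',t_k)$, and suppose that $\Phi(\cdot,t^{(j)})$ has at least $j$ regular zeros for each $j$. Put $y=(x,t_k,v)$ and $\Theta=(\Phi,\ v\det\partial_x\Phi-1)$.

For $t'=t'^{(j)}$, the equation $\Theta=0$ defines a closed smooth curve $\Gamma_j$ in the $y$-space. The function $t_k$ has no critical points on it, so $t_k$ is injective on each component. Hence $\Gamma_j$ has at least $j$ components.

By Sard's theorem, there is a point $a$ such that $|y-a|^2$ is a Morse function on every $\Gamma_j$. This function has a minimum on each component. These minima are regular zeros of the square system $\big(\Theta,\det(\partial_y\Theta,\,y-a)\big)$, which has only $k-1$ parameters. This contradicts the induction hypothesis.

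$(b)$ Suppose that the zero set has at least $M$ components. For large $R$, the function $\psi=\varphi^2+(|x|^2+v^2-R^2)^2$ of $y=(x,v)$ has a compact zero set which splits into $M$ disjoint nonempty compact parts. Surround these parts by bounded open sets with disjoint closures. For a small regular value $b$ of $\nabla\psi$, the function $\psi-b\cdot y$ has a local minimum in each of these sets. So $\nabla\psi-b$ has at least $M$ regular zeros. Apply $(a)$ with the parameters $(t,R,b)$.
\end{proof}

\end{document}
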